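\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem,hyperref}
\setlist[enumerate,1]{label=(\roman*),ref=(\roman*)}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\fp}{\mathfrak{p}}

\title[Strongly clean triangular rings]{Strongly clean triangular matrix rings over arbitrary local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine, for every $n$, the local rings $R$ for which the upper
triangular matrix ring $T_n(R)$ is strongly clean. Join $a,b\in R$ by an
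edge if one of the maps $x\mapsto ax-xb$ and $x\mapsto bx-xa$ is not
surjective, and let $d(R)$ be the distance from $J(R)$ to $1+J(R)$ in the
resulting graph. Then $T_n(R)$ is strongly clean if and only if
$n\leq d(R)$. The triangular ring on an infinite well-ordered basis is
strongly clean if and only if $d(R)=\infty$. The criterion extends to all
coefficient rings with central idempotents. The main step attaches to a
shortest path a triangular matrix that commutes with no nontrivial
triangular idempotent. Every positive integer, as well as $\infty$, is the
value of $d(R)$ for a local PI-algebra that is not bleached. In
particular, for no $n$ does strong cleanness of $T_n(R)$ imply that of
$T_{n+1}(R)$.
\end{abstract}
\maketitle

\section{Introduction}
A ring is strongly clean if each of its elements is the sum of an
idempotent and a unit that commute. Nicholson \cite{Nic} introduced these
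rings in connection with Fitting's lemma. Local rings are strongly clean,
but matrix rings over them need not be \cite{WC}. This led to two
characterization problems, one for full and one for triangular matrix
rings over a local ring $R$. The first is studied in \cite{BDD2,DD,YZ}.
For the second, $T_2(R)$ is strongly clean when $R$ is commutative
\cite{Nic}, and so is every $T_n(R)$ \cite{BDD,CYZ}.

The closest earlier work is that of Borooah, Diesl and Dorsey \cite{BDD},
who related the noncommutative case to the maps $x\mapsto ax-xb$. They
proved that $T_2(R)$ is strongly clean exactly when $R$ is weakly
bleached, that this can fail, and that all $T_n(R)$ are strongly clean
when $R$ is bleached. They also considered incidence rings, and converse
statements under additional hypotheses on $R$. A necessary condition and a
different sufficient condition for $n=3$ appear, in a skew setting, in
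\cite{CKK}. Sufficient conditions for coefficient rings with central
idempotents are given in \cite{DDILM}. To our knowledge, no criterion
covering all local rings was available for any $n\geq3$.

We solve the triangular problem for all local rings and all $n$. The
answer depends on a single invariant $d(R)\in\{1,2,\ldots,\infty\}$, the
distance from $J(R)$ to $1+J(R)$ in a graph with vertex set $R$: the ring
$T_n(R)$ is strongly clean precisely for $n\leq d(R)$. From this we derive
a necessary and sufficient condition for coefficient rings with central
idempotents. We then show that strong cleanness of all the rings $T_n(R)$
is equivalent to that of the triangular ring on any infinite well-ordered
basis, and to that of all incidence rings over $R$. In the last section we
realize every value of $d(R)$. Thus the conditions for different $n$ are
pairwise inequivalent, and even together they do not force $R$ to be
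bleached.

That $n\leq d(R)$ suffices follows from the construction of commuting
idempotents in \cite{BDD}, which we extend to well-ordered bases. The new
point is necessity. Each edge of the graph can be realized by an entry
above the diagonal, and this prescribes which of its two ends comes first.
Where a path changes direction, the obstruction carried by one edge may be
cancelled by a neighbouring edge. We choose the entries and the order of
the basis together, so that any such cancellation would make a nonzero
obstruction a multiple of itself by an element of the radical.

\section{Preliminaries}
\subsection{Strongly clean rings}
Rings are associative with $1\neq0$. An element $a$ of a ring $S$ is
\emph{strongly clean} if it commutes with an idempotent $e\in S$ such that
$a-e$ is a unit. The ring is \emph{strongly clean} if all its elements
are. This property passes to homomorphic images. It also passes to
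corners, and we recall the short argument.

\begin{lemma}[\cite{Chen}]\label{lem:corner}
If $S$ is strongly clean and $e\in S$ is a nonzero idempotent, then $eSe$
is strongly clean.
\end{lemma}
\begin{proof}
Let $a\in eSe$, and write $a=f+u$, where the idempotent $f$ and the unit
$u$ commute. For $g=1-f$ we have $ag=ug$, so
$g=au^{-1}g=u^{-1}ga\in eSe$. Hence $f$ and $u=a-f$ commute with $e$, and
$a=ef+eu$ is the required decomposition in $eSe$.
\end{proof}

Unless stated otherwise, $R$ is a local ring with Jacobson radical $J$.
Thus $R\setminus J$ is the group of units, and $0$ and $1$ are the only
idempotents. The image of $a\in R$ in $R/J$ is written $\bar a$.

\subsection{Sylvester maps}
For $a,b\in R$, consider the additive map
\[
\delta_{a,b}\colon R\longrightarrow R,\qquad \delta_{a,b}(x)=ax-xb,
\]
and put
\[
H(a,b)=\ker\delta_{a,b}
\quad\text{and}\quad
C(a,b)=R/\delta_{a,b}(R).
\]
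The elements $a$ and $b$ are \emph{conjugate} if $a=ubu^{-1}$ for some
unit $u$.

\begin{lemma}\label{lem:actions}
Let $a,b,c\in R$.
\begin{enumerate}
\item\label{it:maps} Multiplication by an element $f\in H(a,b)$ induces
additive maps
\[
C(b,c)\to C(a,c),\quad \xi\mapsto f\xi,
\qquad\text{and}\qquad
C(c,a)\to C(c,b),\quad \xi\mapsto\xi f.
\]
\item\label{it:nakayama} Suppose that $a$ and $b$ are not conjugate, and
let $f\in H(a,b)$ and $g\in H(b,a)$. Then $1+fg$ and $1-fg$ act
bijectively on $C(a,c)$ from the left and on $C(c,a)$ from the right.
\end{enumerate}
\end{lemma}
\begin{proof}
The relation $af=fb$ gives $f\delta_{b,c}(x)=\delta_{a,c}(fx)$ and
$\delta_{c,a}(x)f=\delta_{c,b}(xf)$, which proves \ref{it:maps}. In
\ref{it:nakayama}, the element $f$ is not a unit, so $fg\in J$. Moreover,
$afg=fbg=fga$. Hence $1\pm fg$ is a unit that belongs to $H(a,a)$ together
with its inverse, and \ref{it:maps} applies to both.
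\end{proof}

\subsection{The graph of a local ring}
The criterion will be stated in the following terms.

\begin{definition}
Elements $a,b\in R$, possibly equal, are \emph{adjacent} if
$C(a,b)\neq0$ or $C(b,a)\neq0$. A \emph{path of length $m\geq0$} is a
sequence $a_0,\ldots,a_m$ in which consecutive terms are adjacent. We
denote by $d(R)$ the least length of a path with $a_0\in J$ and
$a_m\in1+J$, and set $d(R)=\infty$ if there is no such path.
\end{definition}

Since $J$ and $1+J$ are disjoint, $d(R)\geq1$. In the terminology of
\cite{BDD}, the ring $R$ is \emph{weakly bleached} if no element of $J$ is
adjacent to an element of $1+J$, and \emph{bleached} if no element of $J$
is adjacent to a unit. The first condition says that $d(R)\geq2$. The
second implies that $d(R)=\infty$.

\section{Triangular rings and commuting idempotents}

Let $V$ be a free right $R$-module with a nonempty well-ordered basis
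$\beta$. For $v\in\beta$, write $V_{\leq v}$ and $V_{<v}$ for the
submodules generated by the basis elements $u\leq v$ and $u<v$,
respectively. The \emph{triangular ring} on $\beta$ is
\[
T_\beta(R)=\{A\in\End(V_R)\mid Av\in V_{\leq v}\text{ for all }v\in\beta\}.
\]
Over a field, this is the notion of triangularity studied in \cite{Mes}.
Writing $Av=\sum_u uA(u,v)$ identifies $T_\beta(R)$ with the ring of
column-finite upper triangular matrices indexed by $\beta$. If
$|\beta|=n$ is finite, we obtain $T_n(R)$.

Each map $A\mapsto A(v,v)$ is a ring homomorphism. The diagonal entries of
an idempotent $E\in T_\beta(R)$ are therefore $0$ or $1$, and we set
\[
\Supp(E)=\{v\in\beta\mid E(v,v)=1\}.
\]

We shall obtain idempotents as coordinate projections for a unitriangular
change of basis. This device and the next lemma are adapted from the case
of vector spaces in \cite[Section~3]{KSY}.

\begin{lemma}\label{lem:basis}
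For each $v\in\beta$, let $y_v\in vc_v+V_{<v}$, where $c_v$ is a unit.
Then $\{y_v\mid v\in\beta\}$ is a basis of $V$, and $\{y_u\mid u\leq v\}$
is a basis of $V_{\leq v}$ for every $v$. Consequently, an element of
$T_\beta(R)$ is a unit if and only if all its diagonal entries are units.
\end{lemma}
\begin{proof}
Consider a finite sum $\sum y_ur_u$, and let $v$ be the greatest index
with $r_v\neq0$. The coefficient of $v$ in the sum is $c_vr_v\neq0$, so
the $y_u$ are independent. Suppose that every $u<v$ lies in the span of
$\{y_w\mid w\leq u\}$. Since $v\in y_vc_v^{-1}+V_{<v}$, the same holds for
$v$. The first assertion follows by transfinite induction.

If the diagonal entries of $A$ are units, take $y_v=Av$. Then $A$ is
bijective and maps each $V_{\leq v}$ onto itself, so
$A^{-1}\in T_\beta(R)$. The converse holds because the diagonal entries
are given by ring homomorphisms.
\end{proof}

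For finite $\beta$, the following statement is essentially the
construction of \cite{BDD}. The proof is the classical block
diagonalization by Sylvester equations.

\begin{lemma}\label{lem:split}
Let $A\in T_\beta(R)$, put $a_v=A(v,v)$, and let $X\subseteq\beta$.
Suppose that $a_u$ and $a_v$ are not adjacent whenever $u\in X$ and
$v\notin X$. Then $A$ commutes with an idempotent $E\in T_\beta(R)$ such
that $\Supp(E)=X$.
\end{lemma}
\begin{proof}
Let $\chi$ be the characteristic function of $X$. We construct, by
transfinite recursion, elements $y_v\in v+V_{<v}$ such that
\begin{equation}\label{eq:split}
Ay_v-y_va_v\in\sum_{u<v,\ \chi(u)=\chi(v)}y_uR.
\end{equation}
Suppose that $y_u$ has been chosen for all $u<v$. These elements form a
basis of $V_{<v}$ by Lemma~\ref{lem:basis}. For any $y\in v+V_{<v}$, we
can therefore write
\[
Ay-ya_v=\sum_{u<v}y_ur_u,
\]
with finitely many nonzero $r_u$. Call $u$ an \emph{obstacle} for $y$ if
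$r_u\neq0$ and $\chi(u)\neq\chi(v)$.

If $y$ has an obstacle, let $u$ be the greatest one. By hypothesis, there
is $x\in R$ with $a_ux-xa_v=-r_u$. We have
\[
A(y_ux)-(y_ux)a_v\in y_u(a_ux-xa_v)+V_{<u},
\]
so all obstacles for $y+y_ux$ are less than $u$. Start with $y=v$ and
repeat this step. As $\beta$ is well-ordered, after finitely many steps we
reach an element $y_v$ without obstacles, and it satisfies
\eqref{eq:split}.

Define $E$ by $Ey_v=y_v\chi(v)$. This idempotent preserves all the
submodules $V_{\leq v}$ and $V_{<v}$, so $E\in T_\beta(R)$ and
$E(v,v)=\chi(v)$. By \eqref{eq:split}, its image and its kernel are
invariant under $A$. Hence $AE=EA$.
\end{proof}

\begin{lemma}\label{lem:partition}
Let $(a_v)_{v\in P}$ be a family of elements of $R$. Assume that
$d(R)=\infty$, or that $P$ is finite and $|P|\leq d(R)$. Then there is a
subset $X\subseteq P$ such that
\begin{enumerate}
\item\label{it:cut} $a_u$ and $a_v$ are not adjacent if $u\in X$ and
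$v\notin X$;
\item\label{it:units} $a_v-1$ is a unit for $v\in X$, and $a_v$ is a unit
for $v\notin X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $X$ consist of those $v$ for which some path starts in $J$, ends at
$a_v$, and has all its terms in the family. Then \ref{it:cut} holds, and
$a_v\notin J$ for $v\notin X$. Suppose that $a_v\in1+J$ for some $v\in X$.
Then $d(R)$ is finite, and hence so is $P$. A shortest path witnessing
$v\in X$ has distinct terms, so $d(R)\leq|P|-1$. This contradicts the
hypothesis and proves \ref{it:units}.
\end{proof}

\begin{proposition}\label{prop:sufficient}
If $d(R)=\infty$, or if $\beta$ is finite and $|\beta|\leq d(R)$, then
$T_\beta(R)$ is strongly clean.
\end{proposition}
\begin{proof}
Given $A\in T_\beta(R)$, apply Lemma~\ref{lem:partition} to its diagonal.
By Lemma~\ref{lem:split}, the resulting set $X$ is the support of an
idempotent $E$ commuting with $A$. The diagonal entries of $A-E$ are
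units, so $A-E$ is a unit by Lemma~\ref{lem:basis}.
\end{proof}

\section{Strong cleanness of finite triangular rings}

The converse of Proposition~\ref{prop:sufficient} requires matrices that
commute with few idempotents. We construct them from paths. Call a path
$a_0,\ldots,a_m$ \emph{reduced} if $a_{i-1}$ and $a_{i+1}$ are not
conjugate for any $0<i<m$.

\begin{lemma}\label{lem:reduced}
A path of least length from $J$ to $1+J$ is reduced.
\end{lemma}
\begin{proof}
Inner automorphisms of $R$ preserve adjacency and the set $1+J$. If
$a_{i-1}=ua_{i+1}u^{-1}$, then
\[
a_0,\ \ldots,\ a_{i-1},\ ua_{i+2}u^{-1},\ \ldots,\ ua_mu^{-1}
\]
is a path of length $m-2$ from $J$ to $1+J$. When $i=m-1$, this sequence
ends at $a_{i-1}=ua_mu^{-1}$.
\end{proof}

\begin{proposition}\label{prop:path}
Let $a_0,\ldots,a_m$ be a reduced path with $m\geq1$. There is a matrix
$A\in T_{m+1}(R)$, whose diagonal entries are $a_0,\ldots,a_m$ in some
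order, such that $0$ and $1$ are the only idempotents of $T_{m+1}(R)$
commuting with $A$.
\end{proposition}
\begin{proof}
Rows and columns will be indexed by $\{0,\ldots,m\}$, with a linear order
$\prec$ to be chosen below.

\smallskip
\emph{Orienting the path.}
For $1\leq i\leq m$, write $\{i-1,i\}=\{s_i,t_i\}$ in such a way that
\[
C_i=C(a_{s_i},a_{t_i})\neq0,
\]
and draw an arrow $s_i\to t_i$. Define $h\colon\{0,\ldots,m\}\to\mathbb Z$
by $h(0)=0$ and $h(t_i)=h(s_i)+1$. An index $i$ with $0<i<m$ is a
\emph{source} if $s_i=s_{i+1}=i$, and a \emph{sink} if $t_i=t_{i+1}=i$. In
either case we call $i$ a \emph{turn}, and then $h(i-1)=h(i+1)$.

Let $i$ be a turn, and abbreviate $p=i-1$ and $q=i+1$. By
Lemma~\ref{lem:actions}\ref{it:maps}, the following table defines
\emph{forward maps} $C_i\to C_{i+1}$ and \emph{backward maps}
$C_{i+1}\to C_i$:
\[
\begin{array}{c|c|c}
 &\text{forward maps}&\text{backward maps}\\ \hline
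i\text{ a source}&\xi\mapsto\xi f,\quad f\in H(a_p,a_q)
   &\eta\mapsto\eta g,\quad g\in H(a_q,a_p)\\
i\text{ a sink}&\xi\mapsto f\xi,\quad f\in H(a_q,a_p)
   &\eta\mapsto g\eta,\quad g\in H(a_p,a_q)
\end{array}
\]
Accordingly, the \emph{forward position} at $i$ is $(p,q)$ for a source
and $(q,p)$ for a sink. Its transpose is the \emph{backward position}. As
$a_p$ and $a_q$ are not conjugate,
Lemma~\ref{lem:actions}\ref{it:nakayama} shows that
\begin{equation}\label{eq:bijective}
1+\psi\varphi\ \text{ and }\ 1-\psi\varphi\ \text{ are bijective on }C_i
\end{equation}
for every forward map $\varphi$ and every backward map $\psi$ at $i$.

\smallskip
\emph{Choosing the entries.}
We choose nonzero elements $\xi_i\in C_i$ recursively, starting with an
arbitrary $\xi_1\neq0$. Suppose that $\xi_i$ has been chosen and $i<m$. If
$i$ is a turn and some forward map $\varphi_i$ at $i$ satisfies
$\varphi_i(\xi_i)\neq0$, call the turn \emph{active} and put
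\[
\xi_{i+1}=\varphi_i(\xi_i).
\]
In all other cases, let $\xi_{i+1}$ be any nonzero element of $C_{i+1}$.
Thus at an inactive turn $i$ every forward map annihilates $\xi_i$. Choose
a representative $x_i\in R$ of each $\xi_i$, and define $A$ by
\[
A(j,j)=a_j\quad(0\leq j\leq m),\qquad
A(s_i,t_i)=x_i\quad(1\leq i\leq m),
\]
with all other entries zero.

\smallskip
\emph{Choosing the order.}
We require $u\prec v$ whenever $h(u)<h(v)$. At each turn $i$, we also
prescribe the relative order of $i-1$ and $i+1$. If $i$ is active, the
forward position is to lie below the diagonal. If $i$ is inactive, the
backward position is to lie below the diagonal. These prescriptions
compare indices on which $h$ agrees. They orient some of the edges
$\{j,j+2\}$ of a graph that has no cycles, so they extend to a linear
order on each fibre of $h$. This gives a linear order $\prec$ with all the
required properties, and $A$ is upper triangular with respect to it.

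\smallskip
\emph{Commuting idempotents.}
Let $E$ be an idempotent that is upper triangular with respect to $\prec$
and commutes with $A$. Put $\varepsilon_j=E(j,j)\in\{0,1\}$. The
$(u,v)$-entry of the equation $AE=EA$ is
\begin{equation}\label{eq:entry}
a_uE(u,v)+\sum_{u\to w}A(u,w)E(w,v)
=E(u,v)a_v+\sum_{w\to v}E(u,w)A(w,v).
\end{equation}
Suppose that $h(u)=h(v)$. Then $h(w)>h(v)$ in the first sum and
$h(w)<h(u)$ in the second, so both sums vanish. Hence
$E(u,v)\in H(a_u,a_v)$. In particular, at each turn $i$, the entries of
$E$ in the forward and backward positions define a forward map
$\varphi_i^E$ and a backward map $\psi_i^E$.

Now take $(u,v)=(s_i,t_i)$ in \eqref{eq:entry} and pass to $C_i$. The
difference $a_uE(u,v)-E(u,v)a_v$ becomes zero. The arrow $s_i\to t_i$
contributes $\varepsilon_{t_i}\xi_i$ on the left and
$\varepsilon_{s_i}\xi_i$ on the right. Any other arrow in the sums starts
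at $s_i$ or ends at $t_i$. It is therefore the arrow numbered $i-1$, with
$i-1$ a turn, or the arrow numbered $i+1$, with $i$ a turn. Comparing with
the table, we obtain
\begin{equation}\label{eq:edge}
(\varepsilon_{s_i}-\varepsilon_{t_i})\,\xi_i
=\pm\varphi_{i-1}^E(\xi_{i-1})\pm\psi_i^E(\xi_{i+1}).
\end{equation}
Here the first term on the right is present only if $i-1$ is a turn, and
the second only if $i$ is a turn. Each sign is $+$ for a source and $-$
for a sink.

The first term is always zero. Indeed, if $i-1$ is active, then
$\varphi_{i-1}^E=0$ by the choice of order, and if it is inactive, then
every forward map annihilates $\xi_{i-1}$. If $i$ is an inactive turn,
then $\psi_i^E=0$, again by the choice of order. So \eqref{eq:edge} reads
\[
(\varepsilon_{s_i}-\varepsilon_{t_i})\,\xi_i=
\begin{cases}
\pm\psi_i^E\varphi_i(\xi_i),&\text{if $i$ is an active turn},\\
0,&\text{otherwise}.
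\end{cases}
\]
If $\varepsilon_{s_i}-\varepsilon_{t_i}=\pm1$, this gives $\xi_i=0$, using
\eqref{eq:bijective} in the first case. That contradicts the choice of
$\xi_i$. Hence $\varepsilon_{i-1}=\varepsilon_i$ for all $i$. One of the
idempotents $E$ and $1-E$ thus has zero diagonal. It is nilpotent, and
therefore zero.
\end{proof}

Combining the two constructions gives the main result.

\begin{theorem}\label{thm:finite}
Let $R$ be a local ring and let $n\geq1$. Then $T_n(R)$ is strongly clean
if and only if $n\leq d(R)$.
\end{theorem}
\begin{proof}
Sufficiency is Proposition~\ref{prop:sufficient}. Suppose that
$m=d(R)<n$, and choose a path $a_0,\ldots,a_m$ with $a_0\in J$ and
$a_m\in1+J$. It is reduced by Lemma~\ref{lem:reduced}. Let
$A\in T_{m+1}(R)$ be the matrix given by Proposition~\ref{prop:path}. The
nonunits $a_0$ and $a_m-1$ occur on the diagonals of $A$ and $A-1$,
respectively, so neither matrix is a unit. As $A$ commutes with no
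idempotent other than $0$ and $1$, it is not strongly clean. Finally,
taking the upper left block maps $T_n(R)$ homomorphically onto
$T_{m+1}(R)$. Hence $T_n(R)$ is not strongly clean.
\end{proof}

\begin{corollary}\label{cor:series}
Let $R$ be a local ring. The power series ring $T_n(R)[[z]]$ is strongly
clean if and only if $T_n(R)$ is.
\end{corollary}
\begin{proof}
We have $T_n(R)[[z]]\cong T_n(R[[z]])$, and $R[[z]]$ is local with radical
$J+zR[[z]]$. Let $a,b\in R[[z]]$ have constant terms $a_0,b_0$. If
$\delta_{a_0,b_0}$ is surjective, any equation $ax-xb=c$ can be solved one
coefficient at a time. Conversely, if $\delta_{a,b}$ is surjective, so is
its reduction modulo $z$. Thus two series are adjacent exactly when their
constant terms are, and $d(R[[z]])=d(R)$.
\end{proof}

For the next statement, $R$ is any ring whose idempotents are central. For
a maximal ideal $\fp$ of the Boolean algebra of idempotents of $R$, the
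\emph{Pierce stalk} at $\fp$ is $R_\fp=R/\fp R$. The passage to stalks
below is the standard one from \cite{Pierce}; see \cite{DDILM} for earlier
results on triangular matrices over these rings.

\begin{corollary}\label{cor:abelian}
Let $R$ be a ring whose idempotents are central. Then $T_n(R)$ is strongly
clean if and only if every Pierce stalk $R_\fp$ is local and satisfies
$d(R_\fp)\geq n$.
\end{corollary}
\begin{proof}
The ideal $\fp R$ is the directed union of the ideals $eR$ with
$e\in\fp$. Hence finitely many elements of $R$ vanish in $R_\fp$ exactly
when they are annihilated by a common idempotent outside $\fp$. In
particular, $R_\fp\neq0$. If $r\in R$ becomes idempotent in $R_\fp$, then
$er$ is idempotent for some idempotent $e\notin\fp$. One of $er$ and
$1-er$ belongs to $\fp$, so the image of $r$ is $0$ or $1$.

Suppose that $T_n(R)$ is strongly clean. Then so are its images $R_\fp$
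and $T_n(R_\fp)$. For each $r\in R_\fp$, either $r$ or $r-1$ is therefore
a unit. Thus $R_\fp$ is local, and $d(R_\fp)\geq n$ by
Theorem~\ref{thm:finite}.

Conversely, assume the condition on the stalks and let $A\in T_n(R)$. By
Theorem~\ref{thm:finite}, for each $\fp$ there are
$E_\fp,W_\fp\in T_n(R)$ whose images over $R_\fp$ solve
\[
E^2=E,\qquad AE=EA,\qquad (A-E)W=W(A-E)=1.
\]
These equations hold over $R$ after multiplication by some idempotent
$e_\fp\notin\fp$. No maximal ideal contains all the $e_\fp$. Hence there
are $\fp_1,\ldots,\fp_r$ and orthogonal idempotents $f_j\leq e_{\fp_j}$
with sum $1$. Then $E=\sum f_jE_{\fp_j}$ and $W=\sum f_jW_{\fp_j}$ solve
the equations over $R$.
\end{proof}

\section{Strong cleanness of infinite triangular rings}

We return to a local ring $R$. Besides $T_\beta(R)$, we consider the
\emph{incidence ring} $I(P,R)$ of a nonempty partially ordered set $P$
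that is \emph{locally finite}, meaning that its intervals are finite. This
ring consists of all matrices $A$ indexed by $P$ with $A(u,v)=0$ unless
$u\leq v$, under matrix multiplication. An element whose diagonal entries
are units is invertible, since a left and a right inverse can be computed
by induction on the size of the interval $[u,v]$.

\begin{proposition}\label{prop:incidence}
Let $P$ be a nonempty locally finite partially ordered set.
\begin{enumerate}
\item\label{it:inc:yes} If $d(R)=\infty$, or if $P$ is finite and
$|P|\leq d(R)$, then $I(P,R)$ is strongly clean.
\item\label{it:inc:no} If $P$ contains a finite chain with more than
$d(R)$ elements, then $I(P,R)$ is not strongly clean.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $A\in I(P,R)$ and $a_v=A(v,v)$. Under the hypothesis of
\ref{it:inc:yes}, choose $X$ as in Lemma~\ref{lem:partition}, with
characteristic function $\chi$. We construct $U,B\in I(P,R)$ such that
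$AU=UB$, $U(v,v)=1$ and $B(v,v)=a_v$. For $u<v$, the required equation is
\begin{multline*}
B(u,v)-\delta_{a_u,a_v}(U(u,v))\\
=A(u,v)+\sum_{u<w<v}\bigl(A(u,w)U(w,v)-U(u,w)B(w,v)\bigr).
\end{multline*}
By induction on the size of $[u,v]$, the right side is already known. If
$\chi(u)=\chi(v)$, put $U(u,v)=0$ and solve for $B(u,v)$. Otherwise
$\delta_{a_u,a_v}$ is surjective, so we may put $B(u,v)=0$ and solve for
$U(u,v)$.

The diagonal idempotent $D$ with entries $\chi(v)$ commutes with $B$.
Hence $E=UDU^{-1}$ commutes with $A$. The diagonal entries $a_v-\chi(v)$
of $A-E$ are units, and \ref{it:inc:yes} follows.

A chain with $n$ elements determines a corner of $I(P,R)$ isomorphic to
$T_n(R)$. Thus \ref{it:inc:no} follows from Lemma~\ref{lem:corner} and
Theorem~\ref{thm:finite}.
\end{proof}

\begin{theorem}\label{thm:infinite}
Let $R$ be a local ring and let $\beta$ be an infinite well-ordered set.
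The following conditions are equivalent:
\begin{enumerate}
\item\label{it:d} $d(R)=\infty$;
\item\label{it:all} $T_n(R)$ is strongly clean for every $n$;
\item\label{it:beta} $T_\beta(R)$ is strongly clean;
\item\label{it:inc} $I(P,R)$ is strongly clean for every nonempty locally
finite partially ordered set $P$.
\end{enumerate}
\end{theorem}
\begin{proof}
Conditions \ref{it:d} and \ref{it:all} are equivalent by
Theorem~\ref{thm:finite}. They imply \ref{it:beta} and \ref{it:inc} by
Propositions~\ref{prop:sufficient} and~\ref{prop:incidence}. Restriction
to the span of the first $n$ basis elements maps $T_\beta(R)$ onto
$T_n(R)$, so \ref{it:beta} implies \ref{it:all}. Taking $P$ to be a finite
chain shows that \ref{it:inc} implies \ref{it:all}.
\end{proof}

\section{Local rings with prescribed distance}

It remains to see which values $d(R)$ can take. The next observation shows
that values other than $1$ and $\infty$ require transcendental elements in
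the residue ring. Note that the image of the centre of $R$ in $R/J$ is a
field.

\begin{proposition}\label{prop:algebraic}
Suppose that $R/J$ is algebraic over the image of the centre $Z$ of $R$.
Then either $d(R)=1$ or $R$ is bleached.
\end{proposition}
\begin{proof}
Let $a,b\in R$ and $f\in Z[t]$. Left multiplication $l_a$ and right
multiplication $r_b$ are commuting $Z$-linear operators, so
\[
\delta_{f(a),f(b)}=f(l_a)-f(r_b)=\delta_{a,b}\circ g(l_a,r_b)
\]
for some polynomial $g$ over $Z$. Hence $f(a)$ and $f(b)$ are adjacent
whenever $a$ and $b$ are. If $R$ is not bleached, some $a\in J$ is
adjacent to a unit $b$. Since $\bar b$ is nonzero and algebraic, there is
$f\in tZ[t]$ with $f(b)\in1+J$. As $f(a)\in J$, we get $d(R)=1$.
\end{proof}

Fix a field $\F$ and an integer $r\geq0$, and put
\[
k=\F(t_1,\ldots,t_r),\qquad S=k[x]_{(x)},\qquad K=k(x).
\]
Let $p,q\in\{x,1+x,t_1,\ldots,t_r\}$. Each of $p$ and $q$ belongs to a set
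of $r+1$ algebraically independent generators of $K$ over $\F$. Define two
$\F$-embeddings
\[
\lambda,\rho\colon K\longrightarrow
L=\F(z,u_1,\ldots,u_r,w_1,\ldots,w_r).
\]
The map $\lambda$ sends $p$ to $z$ and the other generators in its set to
the $u_j$. The map $\rho$ sends $q$ to $z$ and the other generators in its
set to the $w_j$. Since $\lambda(K)\cap\rho(K)=\F(z)$, we have, for
$a,b\in K$,
\begin{equation}\label{eq:intersection}
\lambda(a)=\rho(b)
\iff a=f(p)\text{ and }b=f(q)\text{ for some }f\in\F(z).
\end{equation}
Let $M_{p,q}$ be $L$ with the $S$-bimodule structure
$a\cdot y\cdot b=\lambda(a)y\rho(b)$.

Given a set $\Pi$ of such pairs $(p,q)$, form the trivial extension
\[
R_\Pi=S\oplus M,\qquad M=\bigoplus_{(p,q)\in\Pi}M_{p,q},\qquad M^2=0.
\]
This is a local $\F$-algebra with radical $xS\oplus M$ and residue field
$k$. All its commutators lie in $M$, so it satisfies the polynomial
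identity $[X_1,X_2][X_3,X_4]=0$.

\begin{lemma}\label{lem:edges}
Let $a,b\in R_\Pi$ have components $a',b'$ in $S$. Then $C(a,b)\neq0$ if
and only if either $\bar a=\bar b$, or $a'=f(p)$ and $b'=f(q)$ for some
$(p,q)\in\Pi$ and $f\in\F(z)$.
\end{lemma}
\begin{proof}
The map $\delta_{a,b}$ preserves $M$ and induces multiplication by $a'-b'$
on $R_\Pi/M=S$. If $\bar a=\bar b$, the induced map is not surjective. If
$\bar a\neq\bar b$, it is bijective, so $\delta_{a,b}$ is surjective
exactly when its restriction to $M$ is. On the summand $M_{p,q}$, this
restriction is multiplication by the element $\lambda(a')-\rho(b')$ of the
field $L$. Now apply \eqref{eq:intersection}.
\end{proof}

\begin{theorem}\label{thm:examples}
Let $\F$ be a field and let $m\in\{1,2,\ldots\}\cup\{\infty\}$. There is a
local $\F$-algebra $R$ that satisfies $[X_1,X_2][X_3,X_4]=0$, is not
bleached, and has $d(R)=m$.
\end{theorem}
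\begin{proof}
Suppose first that $m$ is finite. Take $r=m-1$, set
\[
p_0=x,\qquad p_i=t_i\quad(0<i<m),\qquad p_m=1+x,
\]
and let $R=R_\Pi$ with $\Pi=\{(p_{i-1},p_i)\mid1\leq i\leq m\}$. By
Lemma~\ref{lem:edges}, the sequence $p_0,\ldots,p_m$ is a path. Hence
$d(R)\leq m$, and $R$ is not bleached. This settles $m=1$, so assume that
$m\geq2$.

Take any path from $J$ to $1+J$, reduce it modulo $J$, and delete
consecutive repetitions. The result is a sequence in $k$ from $0$ to $1$.
By Lemma~\ref{lem:edges}, each pair of consecutive terms has one of the
forms
\begin{equation}\label{eq:steps}
\{f(0),f(t_1)\},\qquad
\{f(t_{i-1}),f(t_i)\}\quad(1<i<m),\qquad
\{f(t_{m-1}),f(1)\},
\end{equation}
where $f\in\F(z)$ is nonconstant and is defined at $0$ or $1$ when these
values occur. The elements $f(t_j)$ lie outside $\F$, and each of them
determines both $f$ and $j$.

Since the sequence starts and ends at distinct elements of $\F$, it has a
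segment whose ends are distinct elements of $\F$ and whose other terms lie
outside $\F$. By \eqref{eq:steps}, the segment has at least two steps, and
all its steps involve the same $f$. As its ends are distinct, one of its
two outer steps has the first form in \eqref{eq:steps} and the other has
the last. Each remaining step changes the index $j$ by one, so there are
at least $m-2$ of them. The original path therefore has length at least
$m$, and $d(R)=m$.

For $m=\infty$, take $r=1$ and $\Pi=\{(x,t_1)\}$. The element $x\in J$ is
adjacent to the unit $t_1$, so $R=R_\Pi$ is not bleached. Let
$N=t_1\F[t_1]_{(t_1)}\subseteq k$. The residues of two adjacent elements
either coincide or form a pair $\{f(0),f(t_1)\}$ with $f$ defined at $0$.
Each member of such a pair lies in $N$ if and only if $f(0)=0$. Hence all
terms of a path starting in $J$ have residue in $N$. Since $1\notin N$, we
conclude that $d(R)=\infty$.
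\end{proof}

\begin{corollary}
For every $n\geq1$, there is a local ring $R$ such that $T_n(R)$ is
strongly clean and $T_{n+1}(R)$ is not. There is also a local ring that is
not bleached and over which all triangular rings $T_\beta(R)$ and all
incidence rings $I(P,R)$ are strongly clean.
\end{corollary}
\begin{proof}
Take $m=n$ and $m=\infty$ in Theorem~\ref{thm:examples}, and use
Theorems~\ref{thm:finite} and~\ref{thm:infinite}.
\end{proof}

\begin{remark}
Paths with turns cannot be omitted from the definition of $d(R)$. Take
$r=1$ and $\Pi=\{(x,t_1),(1+x,t_1)\}$. Then $x,t_1,1+x$ is a path, so
$T_3(R_\Pi)$ is not strongly clean. However, if $C(a,b)\neq0$ and
$\bar a\neq\bar b$, then $\bar a\in\F$ and $\bar b\notin\F$ by
Lemma~\ref{lem:edges}. Thus no sequence with $C(a_{i-1},a_i)\neq0$ for all
$i$ leads from $J$ to $1+J$, or from $1+J$ to $J$.
\end{remark}

\section*{Declaration on the use of AI}
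This text, including its proofs, was produced by an AI system.

\end{document}
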